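\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Co}{Corollary}[section]
\newtheorem{Lma}{Lemma}[section]
\newtheorem{Rm}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\thesection}{\Roman{section}}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\vec{A}}
\newcommand{\bH}{\vec{H}}
\newcommand{\bX}{\vec{X}}
\newcommand{\bY}{\vec{Y}}
\newcommand{\bV}{\vec{V}}
\newcommand{\bxi}{\vec{\xi}}
\newcommand{\Op}{\mathrm{O}}
\newcommand{\op}{\mathrm{o}}
\newcommand{\Os}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\blacksquare$\medskip}

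\begin{document}

\title{Sharp Asymptotics for Minimal and Willmore Ends\\ in Asymptotically Flat Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
\textbf{Abstract:} {\it We determine the behavior at infinity of complete Willmore surfaces, and thus of minimal surfaces, with square-integrable second fundamental form in an asymptotically flat manifold of any dimension. The area is only assumed finite in one fixed compact set. If the metric becomes Euclidean at a Dini rate, each end is a $\theta$-sheeted graph over a unique plane, and no slower rate suffices. If the metric decays at any order $\tau>0$, the mean curvature is $\Op(|p|^{-1-1/\theta})$ and the second fundamental form is $\Op(|p|^{-1-\min\{\tau,1/\theta\}})$, with a logarithmic loss only when $\theta=\tau=1$. These rates are optimal, and the end has an expansion to the full order allowed by the metric. This removes the area growth and synchronization hypotheses from a theorem of Bernard and Rivi\`ere.}

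\section{Introduction}

\subsection{Setting and Main Results}

Throughout, $(M,h)$ is a smooth complete Riemannian manifold of dimension $m\ge3$. Outside a compact set it is a finite union of ends, each diffeomorphic to the exterior of a ball in $\R^m$. In the coordinates $p$ of each end we assume that
\be\label{AF}
|h-\delta|+|p|\,|\partial h|+|p|^2|\partial^2h|\;\le\;\omega(|p|)\:,
\ee
where $\omega$ is positive, nonincreasing, and tends to zero. Two degrees of flatness will be considered. The first is the Dini condition
\be\label{dini}
\int^\infty\omega(t)\,\frac{dt}{t}\;<\;\infty\:.
\ee
The second is the power decay\footnote{For a function of a variable $X$, the notation $f=\Op_N(\phi)$ means $|X|^j|\partial^jf|\lesssim\phi$ for $0\le j\le N$ and $|X|$ large.}
\be\label{power}
h\;=\;\big(1+c|p|^{-1}\big)\,\delta+\Op_2(|p|^{-\tau})\qquad\text{for some $\tau>0$ and $c\in\R$}\:.
\ee
For $\tau\le1$ the constant $c$ plays no role, and (\ref{power}) is the usual asymptotic flatness of order $\tau$. For $\tau>1$ it says that $h$ is asymptotically Schwarzschild. We extend $|p|$ to a smooth function $\rho\ge1$ on $M$, and we fix $R_0$ so large that $\rho=|p|$ and $\mathrm{Hess}(\rho^2/2)\ge h/2$ on $\{\rho\ge R_0\}$. This radius depends on the ambient space only.

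Let $\Sigma$ be a connected non-compact surface with compact, possibly empty, boundary. Let $\bxi:\Sigma\to M$ be a smooth immersion whose induced metric $g$ is complete. We write $\bA$ for its second fundamental form, $\bH=\mathrm{tr}\,\bA$ for its mean curvature vector, and $\rho$ for $\rho\circ\bxi$. The immersion is {\it Willmore} if it is critical for $\int|\bH|^2$ under variations with compact support in the interior. Minimal immersions are Willmore. Weak Willmore immersions are smooth in conformal charts \cite{MR}, so they need no separate treatment. Our only assumption on the area, which is counted with multiplicity, is
\be\label{area}
\mathrm{Area}\,\{\rho\le R_0+1\}\;<\;\infty\:.
\ee
It holds if $\bxi$ is proper. It also holds, trivially, if the surface lies in $\{\rho>R_0+1\}$.

\medskip

The description of embedded minimal ends of finite total curvature in $\R^3$ is due to Schoen \cite{Sch}, and Carlotto \cite{Car} extended it to asymptotically Schwarzschild three-manifolds. In Euclidean space an inversion turns a Willmore end into a branch point. Such points were analysed by Kuwert and Sch\"atzle \cite{KS} and by Bernard and Rivi\`ere \cite{BR1}.

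The work closest to ours is \cite{BR}. It concerns ends with $\int|\bA|^2<\infty$ in metrics satisfying (\ref{power}), under the assumption that the area in balls of radius $R$ is $\Op(R^q)$ for some $q<2+2\tau$. It is shown there that $|p||\bA|\to0$, which leaves the uniqueness of the tangent cone open. An expansion of the end, and the bound $|\bA|\lesssim|p|^{-1-1/\theta+\eps}$, are given in \cite[Theorem I.2]{BR} under the {\it synchronization hypothesis}
\[
\tau\;>\;1-1/\theta\:,
\]
where $\theta$ is the multiplicity of the end. For $\tau<1$ this excludes all but finitely many multiplicities, and for $\tau\le1/2$ it excludes every $\theta\ge2$. More recently, Li and Yin \cite{LY2} proved that a connected properly embedded Willmore surface in flat $\R^3$ with $|p||\bA|\to0$ has finite total curvature. They also treat one-ended surfaces for which $|p||\bA|$ is merely small at infinity, a case we do not consider.

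\medskip

We shall see that neither area growth nor synchronization is needed. Given a plane $P$ through the origin, rotate the coordinates so that $P=\R^2\times\{0\}$, and identify $\R^2$ with $\C$. A {\it $\theta$-sheeted graph} over $P$ is an immersion of the form
\[
z\;\longmapsto\;\big(x,u(z)\big)\in\C\times\R^{m-2}\:,\qquad x=z^\theta=re^{i\varphi}\:,\quad\varphi\in\R/2\pi\theta\Z\:,\quad r\ge R\:.
\]
The symbols $D$ and $\Delta$, and the derivatives in $\Op_N$, refer to the variable $x$. We denote by $\bar u(x)$ the average of $u$ over the $\theta$ sheets above $x$.

\begin{Th}\label{thdini}
Let $h$ satisfy (\ref{AF}) and (\ref{dini}), and let $\bxi$ be a complete Willmore immersion satisfying (\ref{area}). The following conditions are equivalent:
\begin{itemize}
\item[(a)] $\int_\Sigma|\bA|^2<\infty$\,;
\item[(b)] $\rho|\bA|\to0$ at infinity in $\Sigma$, and $\liminf_{R\to\infty}R^{-2}\mathrm{Area}\,\{\rho\le R\}<\infty$.
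\end{itemize}
If they hold, then $\bxi$ is proper and $\Sigma$ has finitely many ends. Outside a compact set, each end is a $\theta$-sheeted graph over a plane $P$, for some integer $\theta\ge1$, and
\[
r^{-1}|u|+|Du|+r|D^2u|\;\longrightarrow\;0\qquad\text{as}\:\:r\to\infty\:.
\]
In particular, its tangent cone at infinity is unique: it is $P$ with multiplicity $\theta$.
\end{Th}

When $m=3$ and $\bxi$ is an embedding, the area bound in (b) is automatic and $\theta=1$ (Remark \ref{emb}). Thus the implication (b)$\Rightarrow$(a) extends the theorem of Li and Yin to curved spaces. When $m\ge4$, embedded ends can have any multiplicity, as the complex curves $z\mapsto(z^\theta,z^{\theta-1})$ show.

Our main result gives the asymptotics for all values of $\tau$ and $\theta$.

\begin{Th}\label{thmain}
Let $h$ satisfy (\ref{power}), and let $\bxi$ be a complete Willmore immersion with $\int_\Sigma|\bA|^2<\infty$ satisfying (\ref{area}). Consider an end of multiplicity $\theta$, and put $\gamma:=\min\{\tau,1/\theta\}$. Then
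\be\label{rates}
|\bH|\;\lesssim\;r^{-1-1/\theta}\qquad\text{and}\qquad
|\bA|\;\lesssim\;\begin{cases}r^{-1-\gamma}&\text{if }(\theta,\tau)\ne(1,1)\:,\\ r^{-2}\log r&\text{if }\theta=\tau=1\:.\end{cases}
\ee
Moreover there are $a_1,a_2\in\C^{m-2}$ and $c_0\in\R^{m-2}$, with $c_0=0$ unless $\theta=1$, such that the function
\be\label{u1}
u_1(z)\;:=\;\Re\big(a_1z^{\theta-1}+a_2|z|^{2\theta}z^{-\theta-1}\big)+c_0\log|z|
\ee
has the following properties, for every $s<\gamma$.
\begin{itemize}
\item[(i)] $\bH=(0,\Delta u_1)+\Op(r^{-1-1/\theta-s})$, where $\Delta u_1=-\frac4\theta\Re(a_2z^{-\theta-1})$.
\item[(ii)] There are polynomials $\Psi_j$ in $\log r$, whose coefficients are smooth functions of $\varphi$, such that
\[
u\;=\;u_1+\sum_{2\le j\le\theta\tau}r^{1-j/\theta}\,\Psi_j(\log r,\varphi)+\Op_2(r^{1-\tau})\:.
\]
If $\tau$ is an integer, the remainder is to be replaced by $\Op_2(r^{1-\tau}\log^2r)$.
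\item[(iii)] If $\theta\ge2$, then $u-\bar u=u_1+\Op_1(r^{1-1/\theta-s})$.
\end{itemize}
\end{Th}

The rate of $\bH$ does not depend on $\tau$. When $\tau<1/\theta$, the term $u_1$ is smaller than the remainder in (ii), but by (iii) it is still present. To leading order, a slowly decaying metric moves all the sheets together.

The expansions in \cite{BR} are written in a conformal parameter. They take the following form.

\begin{Co}\label{coconf}
In the setting of Theorem \ref{thmain}, let $0<\beta\le\tau$ with $\beta<2/\theta$ and $\beta\ne1/\theta$. The end has a conformal coordinate $\zeta$, ranging over a neighborhood of $\infty$, in which
\[
\bxi(\zeta)\;=\;\big(\zeta^\theta,\,u_1(\zeta)\big)+\Op_2\big(|\zeta|^{\theta(1-\beta)}\big)\:.
\]
\end{Co}

In the variable $1/\zeta$, this is the expansion of \cite[Theorem I.2]{BR}, now valid for every $\tau>0$. For $\theta=1$ and $\beta=\tau\in(1,2)$ it is the Schwarzschild expansion of \cite[Theorem I.3]{BR}, without the $\eps$ in the remainder. For a minimal end, (i) forces $a_2=0$. Hence for $\theta=1$ and $\tau\in(1,2)$ we recover the form $u=\Re a_1+c_0\log r+\Op_2(r^{1-\tau})$, which is that of \cite{Sch,Car}.

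Theorem \ref{thmain} has a converse, which holds in every metric of the class.

\begin{Th}\label{thexist}
Let $h$ satisfy (\ref{power}), and fix an end of $M$. For every plane $P$, every $\theta\ge1$ and all $a_1,a_2\in\C^{m-2}$, there is a Willmore $\theta$-sheeted graph over $P$ with $\int|\bA|^2<\infty$ for which (i), and (iii) if $\theta\ge2$, hold with these vectors. If $a_2=0$, the graph can be taken minimal.
\end{Th}

Taking $a_2\ne0$, we see that in each metric the exponent $1+1/\theta$ cannot be increased, for $\bH$ or for $\bA$. The other exponents and hypotheses are optimal too.

\begin{Prop}\label{sharp}
Let $m\ge3$.
\begin{itemize}
\item[(1)] For all $\tau>0$ and $\theta\ge1$, there is a metric satisfying (\ref{power}) with a minimal end of multiplicity $\theta$ on which $|\bA|=\sqrt2\,r^{-1-\tau}$. There is another for which the remainder in (ii) is not $\op(r^{1-\tau})$.
\item[(2)] For $\theta=\tau=1$, there is a metric satisfying (\ref{power}) with a minimal end on which $|u|=\log^2r$ and $|\bA|\simeq r^{-2}\log r$.
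\item[(3)] If $\omega$ violates (\ref{dini}), there is a metric satisfying (\ref{AF}) with a properly embedded, totally geodesic end of quadratic area growth whose tangent cone at infinity is not unique.
\item[(4)] Hypothesis (\ref{area}) cannot be omitted from Theorem \ref{thdini}.
\end{itemize}
\end{Prop}

For $\theta=1$ and $\tau<1$, item (1) shows that the bound $|\bA|\lesssim|p|^{-2+\eps}$ stated in the arXiv version of \cite{BR} must be replaced by (\ref{rates}). We do not claim that the power of the logarithm in (ii) is optimal for integers $\tau\ge2$.

\subsection{Reformulation of the Problem}

We do not invert the surface. We regard the Willmore equation as a second-order system for the height and the mean curvature of a graph. This system only involves two derivatives of $h$, and it is linear and homogeneous in $\bH$. Its linearization at a plane has the solutions $r\log r\cos(\varphi-\varphi_0)$, along which the tangent plane turns forever. They are excluded by a conservation law for rotations, which holds in $(M,h)$ up to an error that is integrable under (\ref{dini}). The expansion then comes from linear theory. Finally, to leading order the force exerted by the metric is the same on all sheets. It therefore cannot resonate with the multivalued harmonic functions, and this is why no logarithm appears at $\tau=1/\theta$ when $\theta\ge2$.

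Several ingredients come from earlier work. The conservation laws of the Willmore equation are due to Rivi\`ere \cite{Riv}, and were derived from Noether's theorem by Bernard \cite{Ber}. The use of the rotational residue to remove the neutral mode from a blow-up limit is due, in flat space, to Li and Yin \cite{LY1,LY2}. Deducing properness from the convexity of $\rho^2$ is a classical argument \cite{And,BJM}.

\subsubsection{The Willmore system of a graph}

Let $\{\vec e_1,\vec e_2\}$ be an orthonormal tangent frame. Let $\nabla$ and $\Delta_\Sigma$ be the covariant derivative and the Laplacian along $\bxi$. Under a variation $\bX$, the induced metric varies by $\langle\nabla_i\bX,\vec e_j\rangle+\langle\nabla_j\bX,\vec e_i\rangle$. The variation of $\bH$ has the same normal part as $\Delta_\Sigma\bX+\mathrm{Riem}(\bX,\vec e_i)\vec e_i-2\langle\nabla_i\bX,\vec e_j\rangle\bA_{ij}$. Hence $\bxi$ is Willmore if and only if
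\be\label{weak}
\int_\Sigma 2\big\langle\bH,\Delta_\Sigma\bX+\mathrm{Riem}(\bX,\vec e_i)\vec e_i\big\rangle-4\langle\nabla_i\bX,\vec e_j\rangle\langle\bA_{ij},\bH\rangle+|\bH|^2\langle\nabla_i\bX,\vec e_i\rangle\;=\;0
\ee
for all $\bX$ with compact support in the interior. Equivalently,
\be\label{will}
\Delta^\perp\bH+\langle\bA_{ij},\bH\rangle\bA_{ij}-\tfrac12|\bH|^2\bH+\big(\mathrm{Riem}(\bH,\vec e_i)\vec e_i\big)^\perp\;=\;0\:.
\ee

Suppose that $\bxi(x)=(x,u(x))$ in a chart with Christoffel symbols $\Gamma$. For $\bV=(V',V'')\in\R^2\times\R^{m-2}$, put $\Pi\bV:=V''-Du\,V'$. The map $\Pi$ kills tangent vectors, and it maps the normal space isomorphically onto $\R^{m-2}$. We have
\[
\Pi\bA(\partial_i,\partial_j)\;=\;\partial_{ij}u+\Pi\,\Gamma(\partial_i\bxi,\partial_j\bxi)\:.
\]
Thus $\eta:=\Pi\bH$ satisfies
\be\label{equ}
\Delta u\;=\;\eta+N[u]\:,\qquad N[u]\;:=\;(\delta^{ij}-g^{ij})\,\partial_{ij}u-g^{ij}\,\Pi\,\Gamma(\partial_i\bxi,\partial_j\bxi)\:.
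\ee
For a normal field $\bV$ one has $\Pi\nabla^\perp_i\bV=(\partial_i+B_i)\Pi\bV$, where $B_i\Pi\bV:=(\partial_iDu)V'+\Pi\,\Gamma(\partial_i\bxi,\bV)$. So (\ref{will}) reads
\[
(\partial_i+B_i)\big(\sqrt g\,g^{ij}(\partial_j+B_j)\eta\big)+Q\eta\;=\;0\:,
\]
where the matrix $Q$ is the sum of a term quadratic in $\bA$ and a term linear in $\mathrm{Riem}$. We write this as
\be\label{eqeta}
\Delta\eta\;=\;L_u\eta\;:=\;\partial_i\big(E_1^{ij}\partial_j\eta+E_2^i\eta\big)+E_3^j\partial_j\eta+E_4\eta\:,
\ee
with
\[
E_1^{ij}=\delta^{ij}-\sqrt g\,g^{ij}\:,\qquad E_2^i=E_3^i=-\sqrt g\,g^{ij}B_j\:,\qquad E_4=-\sqrt g\,g^{ij}B_iB_j-Q\:.
\]
We call $E_1$, $rE_2$, $rE_3$, $r^2E_4$ the {\it scaled coefficients} of $L_u$. In an end of $M$, if $r$ is large and $|Du|+r|D^2u|\le1$, then
\be\label{coef}
|E_1|+r|E_2|+r|E_3|+r^2|E_4|\;\lesssim\;|Du|+r|D^2u|+\omega(r)\:.
\ee

\begin{Lma}\label{local}
Let the graph of $u$ over the disk $\{|x|<1\}$ be Willmore. Suppose that $\|Du\|_{C^1}\le K$, and that $|h|+|h^{-1}|+|\partial h|+|\partial^2h|\le K$ along the graph. Then, on $\{|x|<1/2\}$,
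\[
\|Du\|_{W^{2,4}}+\|\eta\|_{W^{1,4}}\;\le\;C(K,m)\,\Big(\sup\big(|Du|+|D^2u|\big)+\sup\big(|\partial h|+|\partial^2h|\big)\Big)\:,
\]
the suprema being taken over the whole graph.
\end{Lma}
\pf By (\ref{equ}), the right-hand side controls $\sup|\eta|$. The system (\ref{eqeta}) has the scalar principal part $\partial_i(\sqrt g\,g^{ij}\partial_j\eta)$, with Lipschitz coefficients, and its other coefficients are bounded. Caccioppoli's inequality bounds $\eta$ locally in $W^{1,2}$. The lower-order terms are then bounded in $W^{-1,4}$, and the interior $L^p$ estimate for equations in divergence form bounds $\eta$ locally in $W^{1,4}$. Now the equation $g^{ij}\partial_{ij}u=\eta-g^{ij}\Pi\,\Gamma(\partial_i\bxi,\partial_j\bxi)$ has Lipschitz coefficients and a right-hand side controlled in $W^{1,4}$. Differentiate it once and apply the interior $W^{2,4}$ estimate \cite[Theorem 9.11]{GT}. \epf

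\subsubsection{Properness and multiplicity}

\begin{Lma}\label{little}
If $\int_\Sigma|\bA|^2<\infty$, then $\rho|\bA|\to0$ at infinity in $\Sigma$.
\end{Lma}
\pf Suppose that $\rho|\bA|(y_n)\ge\kappa>0$ along a divergent sequence. Since $\rho$ is Lipschitz, there is $\kappa'>0$ such that the intrinsic balls $\mathcal B_n$ of center $y_n$ and radius $t_n:=\kappa'\rho(y_n)$ leave every compact set, and $\rho\ge\rho(y_n)/2$ on $\mathcal B_n$. Let $y_n'$ maximize $(t_n-\mathrm{dist}(y_n,\cdot))|\bA|$ on $\mathcal B_n$. The maximum is at least $\kappa\kappa'$. Put $s_n:=\kappa\kappa'/(2|\bA|(y_n'))$. The ball of center $y_n'$ and radius $s_n$ lies in $\mathcal B_n$, and $|\bA|\le2|\bA|(y_n')$ on it.

Dilate the metric so that this ball has radius one. Then $|\bA|\le\kappa\kappa'$ on it, and $|\bA|(y_n')=\kappa\kappa'/2$. As $s_n\lesssim\rho(y_n')$, the dilated ambient metrics are uniformly bounded in $C^2$ in charts of fixed size around $\bxi(y_n')$. A neighborhood of $y_n'$ of fixed size is therefore a graph with uniformly bounded $C^2$ norm. By Lemma \ref{local}, $|\bA|$ is uniformly H\"older continuous on a smaller one. Hence the scale-invariant integrals $\int_{\mathcal B_n}|\bA|^2$ stay away from zero, a contradiction. \epf

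\begin{Lma}\label{proper}
If (\ref{area}) holds and $\rho|\bA|\to0$ at infinity in $\Sigma$, then $\bxi$ is proper. Moreover, on $\Sigma$,
\be\label{convex}
\nabla^2(\rho^2/2)\;=\;(1+\op(1))\,g\qquad\text{and}\qquad|\nabla\rho|\to1\qquad\text{as}\:\:\rho\to\infty\:.
\ee
\end{Lma}
\pf Since $\bA$ is bounded, intrinsic balls of a small fixed radius, away from $\partial\Sigma$, have area bounded below. By (\ref{area}), the set $\{\rho\le R_0\}\subset\Sigma$ is compact. The Hessians of $\rho^2/2$ on $\Sigma$ and on $M$ differ by $\Op(\rho|\bA|)$. So $\nabla^2(\rho^2/2)\ge g/4$ outside a compact set $\Sigma_0\supset\partial\Sigma$. Let $d$ be the distance to $\Sigma_0$. Integrating twice along shortest geodesics from $\Sigma_0$ gives $\rho^2\ge d^2/4-Cd$. Hence $\bxi$ is proper, and the first half of (\ref{convex}) follows. Integrating that along the same geodesics gives $\rho\rho'=(1+\op(1))d$ and $\rho=(1+\op(1))d$, so $\rho'\to1$. Since $\rho'\le|\nabla\rho|\le1+\op(1)$, the second half follows. \epf

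In the situation of Lemma \ref{proper}, the gradient flow of $\rho$ shows that for large $R_1$ the set $\{\rho\ge R_1\}$ is a finite union of annuli. From now on we restrict ourselves to one of them. Let $\Sigma_R$ be its level curve $\{\rho=R\}$, and let $\ell(R):=\mathrm{length}(\Sigma_R)/R$. Let $\bA^0$ be its second fundamental form for the Euclidean metric. We have $|\bA^0|\lesssim|\bA|+\omega(\rho)/\rho$ and $|\bA|\lesssim|\bA^0|+\omega(\rho)/\rho$. In particular
\[
\mu(R)\;:=\;\sup_{\rho\ge R}\,\rho\,|\bA^0|\;\longrightarrow\;0\qquad\text{as}\:\:R\to\infty\:.
\]

\begin{Lma}\label{mult}
Under the hypotheses of Theorem \ref{thdini}, (a) implies (b). If (b) holds, then $\ell(R)\to2\pi\theta$ for an integer $\theta\ge1$. Furthermore, let $y_n$ be points of the end with $\rho(y_n)\simeq S_n\to\infty$. Dilate by $1/S_n$, and rotate so that the tangent plane at $y_n$ is parallel to $\R^2\times\{0\}$. Then over any fixed annulus centered at the origin, the end is for large $n$ a $\theta$-sheeted graph of a function $u_n$, and $u_n\to0$ in $C^2$.
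\end{Lma}
\pf Assume (a). Lemmas \ref{little} and \ref{proper} apply. By (\ref{convex}), the geodesic curvature of $\Sigma_R$ is $(1+\op(1))/R$. By the Gauss equation, the Gauss curvature is $\Op(|\bA|^2+\omega(\rho)\rho^{-2})$. The Gauss--Bonnet and coarea formulas on $\{R_1\le\rho\le R\}$ give
\[
\ell(R)\;\le\;C+C\int_{R_1}^R\ell(t)\,\omega(t)\,\frac{dt}{t}\:.
\]
By (\ref{dini}) and Gronwall's lemma, $\ell$ is bounded. The coarea formula then gives (b).

Assume (b). By the coarea formula, $\liminf\ell<\infty$. Take $y_n$ and $S_n$ as in the statement, with $\ell(S_n)$ bounded, and fix a large $K$. The region $\{S_n/K\le\rho\le KS_n\}$ is swept out by gradient lines of $\rho$ through $\Sigma_{S_n}$, so its intrinsic diameter is $\Op(S_n)$. As $\mu\to0$, its tangent planes are $\op(1)$-close to the linear plane $P_n$ parallel to the tangent plane at $y_n$. As $|\nabla\rho|\to1$, the position vector is almost tangent, so it lies within $\op(S_n)$ of $P_n$.

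The orthogonal projection $x$ onto $P_n$ is therefore a local diffeomorphism on this region, $|x|=(1+\op(1))\rho$, and $|x|$ increases along the gradient lines. Over the annulus $\{2S_n/K\le|x|\le KS_n/2\}$ it is thus a connected finite covering, of some degree $\theta_n\ge1$. The rescaled height tends to zero in $C^2$, and $\ell(S_n)=2\pi\theta_n+\op(1)$. So all finite limit points of $\ell$ are positive multiples of $2\pi$. Since $\ell$ is continuous and $\liminf\ell<\infty$, it converges to one of them. The argument above then applies to every sequence $S_n$. \epf

\begin{Rm}\label{emb}{\rm
Let $m=3$, and let $\bxi$ be an embedding satisfying (\ref{area}) and $\rho|\bA|\to0$. Then $\ell\to2\pi$, by the following argument from \cite{LY2}. The curve $\bxi(\Sigma_R)/R\subset S^2$ is simple, and its geodesic curvature tends to zero by (\ref{convex}). Any two of its arcs of length $3\pi$ are $C^1$-close to great circles. These circles are close to each other, since otherwise the arcs would cross. So the curve is a graph over a cover of one great circle. The cover has degree one because the curve is simple.}
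\end{Rm}

\section{Proofs of the Theorems}

We use the weighted norms $\|\cdot\|_{k,a}$, the notation $\Os_k(r^a)$, and the inverses $G_a$ of the Laplacian defined in the Appendix. We fix a smooth function $\chi$ which equals $0$ on $[0,2]$ and $1$ on $[3,\infty)$.

\subsection{The Dini case and the proof of Theorem \ref{thdini}}

By Lemma \ref{mult}, we may assume (b) and work on one end. This end has quadratic area growth, because $\ell$ is bounded.

\subsubsection{An approximate conservation law}

\begin{Lma}\label{noether}
Let $\bY(p)=\Omega p$, where $\Omega$ is an antisymmetric matrix of operator norm at most one. Put $\chi_S:=\chi(\rho/S)$ and $\eps(S):=\sup_{\rho\ge S}\rho|\bA|$. For large $S$,
\[
\bigg|\int\big\langle\bH\,,(\Delta_\Sigma\chi_S)\bY+2\nabla_{\nabla\chi_S}\bY\big\rangle\bigg|\;\le\;C\,\eps(S)\bigg(\eps(S)+\int_S^\infty\omega(t)\,\frac{dt}{t}\bigg)\:,
\]
with $C$ independent of $S$ and $\Omega$.
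\end{Lma}
\pf Let $\bar\nabla$ be the connection of $M$. Since $\bY$ is a Euclidean Killing field, (\ref{AF}) shows that the symmetric part of $\bar\nabla\bY$ is $\Op(\omega(\rho))$. It also shows that $\bar\nabla^2\bY$ and $|\mathrm{Riem}||\bY|$ are $\Op(\omega(\rho)/\rho)$. Insert $\bX=\phi\bY$ in (\ref{weak}), where $\phi:=\chi_S-\chi_T$ and $T>2S$. We have
\[
\Delta_\Sigma\bX\;=\;(\Delta_\Sigma\phi)\bY+2\nabla_{\nabla\phi}\bY+\phi\,\big(\bar\nabla^2_{\vec e_i,\vec e_i}\bY+\bar\nabla_{\bH}\bY\big)\:.
\]
The terms of (\ref{weak}) containing $\phi\,\bar\nabla\bY$ only involve its symmetric part. As $\rho|\bA|$ is bounded, it follows that
\[
\bigg|\int\big\langle\bH\,,(\Delta_\Sigma\phi)\bY+2\nabla_{\nabla\phi}\bY\big\rangle\bigg|\;\lesssim\;\int\rho|\nabla\phi||\bA|^2+\int|\phi|\,\frac{\omega(\rho)}{\rho}\,|\bA|\:.
\]
By the quadratic area growth, the right-hand side is bounded by the expression in the statement. The contribution of $\chi_T$ to the left-hand side is $\Op(\eps(T))$, since $|\nabla\chi_T|\lesssim T^{-1}$ and $|\Delta_\Sigma\chi_T|\lesssim T^{-2}$. Let $T\to\infty$. \epf

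\subsubsection{Decay of the curvature}

\begin{Lma}\label{decay}
There are constants $\Lambda>1$ and $C$ such that
\be\label{iter}
\mu(\Lambda R)\;\le\;\tfrac12\,\mu(R)+C\,\omega(R)\qquad\text{for all}\:\:R\ge C\:.
\ee
\end{Lma}
\pf The number $\Lambda\ge6$ will be fixed at the end, in terms of $\theta$ and $m$ only. If (\ref{iter}) fails for every $C$, there are $R_n\to\infty$ with $\mu(\Lambda R_n)>\frac12\mu(R_n)+n\,\omega(R_n)$. Put $\mu_n:=\mu(R_n)$. Choose $y_n$ with $\rho(y_n)\ge\Lambda R_n$ and $\rho|\bA^0|(y_n)\ge\mu_n/2$, and put $S_n:=\rho(y_n)/\Lambda\ge R_n$. On $\{\rho\ge S_n\}$ we have
\[
\rho|\bA^0|\le\mu_n\:,\qquad\omega(\rho)\le\mu_n/n\:,\qquad\rho|\bA|\lesssim\mu_n\:.
\]

Dilate and rotate as in Lemma \ref{mult}. We obtain $\theta$-sheeted graphs $u_n$, with mean curvatures $\eta_n$, such that $Du_n(y_n)=0$. Locally on $\{r>1\}$ we have $r|D^2u_n|\le(1+\op(1))\mu_n$, and the rescaled metrics differ from $\delta$ by $\op(\mu_n)$ in $C^2$. By Lemma \ref{local}, the functions $v_n:=(u_n-u_n(y_n))/\mu_n$ and $\eta_n/\mu_n$ are locally bounded in $W^{3,4}$ and $W^{1,4}$ respectively. Pass to a subsequence along which $v_n\to v$ in $C^2_{\rm loc}(\{r>1\})$. By (\ref{equ}), $\eta_n/\mu_n\to\Delta v$ locally uniformly. By (\ref{eqeta}) and (\ref{coef}), $\Delta v$ is harmonic. Moreover
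\be\label{limit}
r|D^2v|\le1\quad\text{on }\{r>1\}\:,\qquad\qquad r|D^2v|\ge\tfrac12\quad\text{at some point with }r=\Lambda\:.
\ee
In the rest of this proof, constants depend only on $\theta$ and $m$. By (\ref{fourier}), there is $\alpha\in\C^{m-2}$ such that
\[
\Delta v\;=\;\Re(\alpha/x)+\Op_1(r^{-1-1/\theta})\qquad\text{for}\:\:r\ge2\:.
\]

We claim that $\alpha=0$. Take unit vectors $b=e^{i\varphi_0}\in\R^2$ and $\nu\in\R^{m-2}$. In the rotated coordinates $(x,y)\in\R^2\times\R^{m-2}$, let $\Omega(x,y):=(-(y\cdot\nu)b,(x\cdot b)\nu)$. The integral in Lemma \ref{noether} is scale invariant. For $S=S_n$ it is $\op(\mu_n)$, by (\ref{dini}). Divide it by $\mu_n$, let $n\to\infty$, and use Green's formula for the harmonic function $f:=\nu\cdot\Delta v$. We find
\[
0\;=\;\int f\,\Delta\big(\chi(r)\,x\cdot b\big)\,dx\;=\;\lim_{T\to\infty}\int_{r=T}\big(f\,\partial_r(x\cdot b)-(x\cdot b)\,\partial_rf\big)\;=\;2\pi\theta\,\Re\big((\alpha\cdot\nu)e^{-i\varphi_0}\big)\:.
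\]
Since $\nu$ and $\varphi_0$ are arbitrary, the claim follows.

Now let $a:=1-1/(2\theta)$ and $v':=G_a(\chi(r)\Delta v)$. By Lemma \ref{iso}, $r|D^2v'|\le Cr^{-1/(2\theta)}$. The function $v-v'$ is harmonic on $\{r>3\}$, and $r|D^2(v-v')|\le C$ there. Its expansion (\ref{harm}) therefore has no term $z^n$ with $n>\theta$. The term $z^\theta=x$ is linear, so $D^2(v-v')=\op(1/r)$. Applying (\ref{fourier}) to the entries of this Hessian gives $r|D^2(v-v')|\le Cr^{-1/\theta}$ for $r\ge6$. Altogether,
\[
r|D^2v|\;\le\;C\,r^{-1/(2\theta)}\qquad\text{for}\:\:r\ge6\:.
\]
This contradicts (\ref{limit}) if $\Lambda$ was chosen with $C\Lambda^{-1/(2\theta)}<1/2$. \epf

Sum (\ref{iter}) over the radii $\Lambda^kR$. Since $\mu$ and $\omega$ are monotone, (\ref{dini}) gives $\int^\infty\mu(t)\,dt/t<\infty$. Therefore
\[
\int_{\rho\ge R_1}|\bA|^2\;\lesssim\;\int_{R_1}^\infty\big(\mu(t)^2+\omega(t)^2\big)\,\frac{dt}{t}\;<\;\infty\:,
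\]
which is (a). The region $\{R\le\rho\le2R\}$ has diameter $\Op(R)$, so the tangent planes oscillate on it by at most $C\mu(R)$. Hence they converge to a plane $P$, at the rate $\int_{R/2}^\infty\mu(t)\,dt/t$. The covering argument in the proof of Lemma \ref{mult} now applies with this fixed plane on the whole end. It shows that the end is a $\theta$-sheeted graph over $P$, and that
\be\label{slope}
|Du|+r|D^2u|\;\lesssim\;\int_{r/2}^\infty\mu(t)\,\frac{dt}{t}\;\longrightarrow\;0\:.
\ee
Integration gives $u=\op(r)$. Theorem \ref{thdini} is proved. \epf

\subsection{The case of power decay and the proof of Theorem \ref{thmain}}

Here (\ref{AF}) holds with $\omega(t)=Ct^{-\min\{\tau,1\}}$. Iterating (\ref{iter}) gives $\mu(R)\lesssim R^{-s_0}$ for some $s_0\in(0,\gamma)$. By (\ref{slope}) and Lemma \ref{local},
\be\label{start}
u=\Os_3(r^{1-s_0})\qquad\text{and}\qquad\eta=\Os_1(r^{-1-s_0})\:.
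\ee

\subsubsection{Comparison with the model metric}

Let $\Gamma_*$, $N_*$ and $L_*$ be the objects associated with $h_*:=(1+c|p|^{-1})\delta$ and the same function $u$. Put
\[
J\;:=\;\big(r^{-1},\,r^{-1}u,\,Du,\,rD^2u\big)\:.
\]
The quantity $rN_*$ and the scaled coefficients of $L_*$ are smooth functions of $(x/r,J)$ for small $J$, and they vanish at $J=0$. In fact $rN_*$ vanishes to second order. This is clear for the first term in (\ref{equ}). For the second, write $h_*=e^{2\phi(|p|)}\delta$. As $\Pi$ kills tangent vectors,
\[
r\,\Pi\,\Gamma_*(\partial_i\bxi,\partial_j\bxi)\;=\;-(\partial_i\bxi\cdot\partial_j\bxi)\;r\phi'(|\bxi|)\;\frac{u-Du\,x}{|\bxi|}\:,
\]
and each of the last two factors vanishes at $J=0$.

Next, $h-h_*=\Op_2(|p|^{-\tau})$ and $\Gamma-\Gamma_*=\Op_1(|p|^{-1-\tau})$. With (\ref{start}), this shows that the scaled coefficients of $L_u-L_*$ are $\Op(r^{-\tau})$, and that
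\be\label{force}
N-N_*\;=\;\Os_1(r^{-1-\tau})\:,\qquad\quad N-N_*\;=\;f(x)+\Op(r^{-1-\tau-s_0})\:.
\ee
Here $f(x)$ is the $\R^{m-2}$-component of $-\sum_{i=1,2}(\Gamma-\Gamma_*)(\partial_i,\partial_i)$ at the point $(x,0)$. Indeed, moving from $(x,u)$ to $(x,0)$ changes $\Gamma-\Gamma_*$ by $\Op(r^{-2-\tau}|u|)$. All other differences carry an extra factor $\Op(r^{-s_0})$. The important point is that $f=\Op_1(r^{-1-\tau})$ is {\it single-valued}.

\subsubsection{The expansion and the second fundamental form}

Let $\cP^j$ be the space of finite sums of terms $r^{-k/\theta}(\log r)^l\psi(\varphi)$, where $k\ge j$ and $l\ge0$ are integers and $\psi$ is smooth. We have $\cP^j\cdot\cP^{j'}\subset\cP^{j+j'}$, and the operators $r\partial_i$ preserve $\cP^j$. By Lemma \ref{poly}, $\Delta$ maps $r^a\cP^j$ onto $r^{a-2}\cP^j$. Consider the statement
\[
(\ast_s)\qquad\qquad u\in r\cP^1+\Os_3(r^{1-s})\qquad\text{and}\qquad\eta\in r^{-1}\cP^1+\Os_1(r^{-1-s})\:.
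\]
It holds for $s=s_0$ by (\ref{start}). Suppose that it holds for some $s\in[s_0,\tau)$. Then $J\in\cP^1+\Os_1(r^{-s})$, and both summands are $\Os_1(r^{-s_0})$ because $s_0<1/\theta$. Taylor's formula at $J=0$ shows that the scaled coefficients of $L_u$ lie in $\cP^1+\Op(r^{-s})$, and that
\[
N_*\in r^{-1}\cP^2+\Os_1(r^{-1-s-s_0})\:,\qquad L_u\eta\in r^{-3}\cP^2+\Os_{-1}(r^{-3-s-s_0})\:.
\]
Choose $s'\in(s+s_0/2,s+s_0)$ with $s'\ne\tau$ and $\theta s'\notin\Z$. By (\ref{eqeta}) and Lemma \ref{iso}, $\eta$ is the sum of an element of $r^{-1}\cP^2$, a term $\Os_1(r^{-1-s'})$, and a harmonic function. The latter is $\op(1/r)$, so it only contains the powers $z^n$ with $n\le-\theta-1$. Thus, for some $a_2$,
\be\label{etaexp}
\eta\;\in\;-\tfrac4\theta\,\Re(a_2z^{-\theta-1})+r^{-1}\cP^2+\Os_1(r^{-1-s'})\:.
\ee
Note that $\Delta(r^2z^{-\theta-1})=-\frac4\theta z^{-\theta-1}$ and $r^2=|z|^{2\theta}$. By (\ref{equ}), there is $u_*\in\Re(a_2r^2z^{-\theta-1})+r\cP^2$ such that
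\be\label{uexp}
\Delta(u-u_*)\;=\;N-N_*+\Os_1(r^{-1-s'})\:.
\ee
A harmonic function which is $\op(r)$ lies in $\Re(a_1z^{\theta-1})+c_0\log|z|+r\cP^2$, up to a remainder of arbitrarily fast power decay. If $\theta\ge2$, the logarithm itself belongs to $r\cP^2$. So if $s'<\tau$, then (\ref{force}), (\ref{uexp}) and Lemma \ref{iso} give $(\ast_{s'})$.

After finitely many steps we arrive at (\ref{etaexp}) and (\ref{uexp}) with $s'>\tau$. Let $v$ be a single-valued solution of $\Delta v=f$ for large $r$, obtained from the Appendix {\it with $\theta=1$}. If $\tau\notin\Z$, Lemma \ref{iso} gives $v=\Os_3(r^{1-\tau})$. If $\tau\in\Z$, Lemma \ref{reson} gives $v=\Os_3(r^{1-\tau}\log^2r)$, and for $\tau=1$ also $D^2v=\Op(r^{-2}\log r)$.

By the second formula in (\ref{force}), $\Delta(u-u_*-v)=\Os_0(r^{-1-s'})$. So $u-u_*-v$ is the sum of a harmonic function which is $\op(r)$ and of a function $w=\Os_2(r^{1-s'})$. By the first formula in (\ref{force}), $\Delta w=\Os_1(r^{-1-\tau})$. Interior estimates then give $w=\Os_3(r^{1-\tau})$. We conclude that
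\be\label{final}
u\;\in\;u_1+r\cP^2+v+\Os_3(r^{1-\tau})\:,
\ee
with $u_1$ of the form (\ref{u1}). The terms of $r\cP^j$ with $j>\theta\tau$ are absorbed in the remainder. This proves (ii).

We have $|\bA|\lesssim|D^2u|+r^{-1-\min\{\tau,1\}}$. The Hessians of $u_1$ and of the elements of $r\cP^2$ are $\Op(r^{-1-1/\theta})$. The Hessian of $v$ is $\Op(r^{-1-\tau})$ when $\tau\notin\Z$. When $\tau\in\Z$ and $(\theta,\tau)\ne(1,1)$, we have $\tau>1/\theta$, so the logarithms are harmless. When $\theta=\tau=1$ we use $D^2v=\Op(r^{-2}\log r)$. In each case we obtain the bound on $\bA$ in (\ref{rates}).

\subsubsection{The mean curvature and the separation of the sheets}

Fix $s\in(0,\gamma)$. By (\ref{final}), $u=\Os_3(r^{1-s})$. By (\ref{coef}), the scaled coefficients of $L_u$ are $\Op(r^{-s})$. Suppose that $\eta=\Os_1(r^{-1-\sigma})$ for some $\sigma\in(0,1/\theta]$. Then $\Delta\eta=\Os_{-1}(r^{-3-\sigma-s})$. Since $\sigma+s<2/\theta$, Lemma \ref{iso} gives, for some $a_2$,
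\[
\eta\;=\;-\tfrac4\theta\,\Re(a_2z^{-\theta-1})+\Os_1(r^{-1-\sigma'})\qquad\text{for all}\:\:\sigma'<\sigma+s\:.
\]
Starting from (\ref{start}), we reach $\sigma=1/\theta$ in finitely many steps, and we then apply the argument once more. Since $\bH=(0,\eta)+\Op(r^{-s}|\eta|)$ and $s<\gamma$ is arbitrary, this proves (i) and the bound on $\bH$.

Now let $\theta\ge2$ and $w:=u-\bar u$. The expression $N$ is a single-valued function of $(x,u,Du,D^2u)$. On the convex set where $r^{-1}|u|+|Du|+r|D^2u|\le Cr^{-s}$, its partial derivatives in the last three variables are $\Op(r^{-2-s})$, $\Op(r^{-1-s})$ and $\Op(r^{-s})$ respectively. This only uses two derivatives of $h$. The difference of $u$ between two sheets equals that of $w$. So the mean value theorem gives
\be\label{sheets}
|N-\bar N|\;\lesssim\;r^{-s}\max\big(|D^2w|+r^{-1}|Dw|+r^{-2}|w|\big)\:,
\ee
where the maximum is over the sheets above $x$. The function $z^{-\theta-1}$ has zero average over the sheets. If $w=\Os_2(r^{1-\sigma})$ with $\sigma\in(0,1/\theta]$, then (\ref{equ}), (i) and (\ref{sheets}) yield
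\[
\Delta\big(w-\Re(a_2r^2z^{-\theta-1})\big)\;=\;\Os_0(r^{-1-\sigma-s})\:.
\]
Hence, for some $a_1$ and all $\sigma'<\sigma+s$,
\[
w\;=\;\Re\big(a_1z^{\theta-1}+a_2r^2z^{-\theta-1}\big)+\Os_2(r^{1-\sigma'})\:.
\]
Iterating as before proves (iii).

It remains to check that the same $u_1$ serves in (i)--(iii). If $\tau>1/\theta$, this follows by comparing leading terms with (\ref{etaexp}) and (\ref{final}). If $\tau\le1/\theta$, every function of the form (\ref{u1}) is absorbed by the remainder in (ii), so we may use the one just found. Theorem \ref{thmain} is proved. \epf

\subsubsection{Conformal coordinates and the proof of Corollary \ref{coconf}}

The matrix $\sqrt g\,g^{ij}$ is conformally invariant, and $g=(1+c/\rho)(\delta+Du^TDu)+\Os_2(r^{-\tau})$. Since $\beta\le\tau$ and $\beta<2\gamma$, it follows that $E_1=\Os_2(r^{-\beta})$. Also $\theta\beta\notin\Z$. For large $R$, the equation
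\[
\psi\;=\;G_{-\beta}\Big(\partial_i\big(\chi(r/R)\,E_1^{ij}\,\partial_j(\log r+\psi)\big)\Big)
\]
has a solution with $\|\psi\|_{3,-\beta}<\infty$, because its linear part has norm $\Op(R^{-\beta})$. The function $\log r+\psi$ is $g$-harmonic for $r>3R$. Its conjugate differential is the sum of $d\varphi$ and of a closed form $\Os_2(r^{-1-\beta})$. The period of this form over $\{r=T\}$ is $\Op(T^{-\beta})$, hence zero. So the form equals $d\psi'$, with $\psi'=\Os_3(r^{-\beta})$. Then
\[
\zeta\;:=\;z\,e^{(\psi+i\psi')/\theta}\;=\;z\,\big(1+\Op_2(r^{-\beta})\big)
\]
is a conformal coordinate near infinity. By (ii) and the conditions on $\beta$, we have $u=u_1(z)+\Op_2(r^{1-\beta})$. Replacing $z$ by $\zeta$ in $(z^\theta,u_1(z))$ produces an error of the same order. \epf

\subsection{Existence of ends and the proof of Theorem \ref{thexist}}

Define $u_1$ by (\ref{u1}) with $c_0=0$, and fix $0<s<\gamma/6$. Let $\mathcal K$ be the set of pairs $(w,\lambda)$ of $\R^{m-2}$-valued functions on $\{r\ge1\}$ which satisfy there
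\[
\|w\|_{3,\,1-3s}\le1\:,\qquad\|w-\bar w\|_{2,\,1-1/\theta-s}\le1\:,\qquad\|\lambda\|_{1,\,-1-1/\theta-2s}\le1\:.
\]
It is convex, and compact in $C^2_{\rm loc}\times C^0_{\rm loc}$. For $(w,\lambda)\in\mathcal K$, put
\[
u:=u_1+w\:,\qquad\eta:=\Delta u_1+\lambda\:,\qquad q:=\lambda+N[u]\:.
\]
Then $u=\Os_3(r^{1-3s})$, $u-\bar u=\Os_2(r^{1-1/\theta})$ and $\eta=\Os_1(r^{-1-1/\theta})$. We use (\ref{coef}), the definition of $N$, and (\ref{sheets}) with $3s$ in place of $s$. They give, uniformly on $\mathcal K$,
\[
L_u\eta=\Os_{-1}(r^{-3-1/\theta-3s})\:,\qquad q=\Os_1(r^{-1-6s})\:,\qquad q-\bar q=\Os_0(r^{-1-1/\theta-2s})\:.
\]
With $\chi_R:=\chi(r/R)$, define
\[
w':=G_{1-3s}(\chi_R\,\bar q)+G_{1-1/\theta-s}\big(\chi_R\,(q-\bar q)\big)\:,\qquad\lambda':=G_{-1-1/\theta-2s}(\chi_R\,L_u\eta)\:.
\]
In each of the three terms, the argument decays faster than required by a factor of at least $r^{-s}$, and it vanishes for $r\le R$. The first summand of $w'$ is single-valued, and the second has zero average. So by Lemma \ref{iso} the three norms of $(w',\lambda')$ are $\Op(R^{-s})$. For the norm $\|\cdot\|_{3,1-3s}$ of the second summand on $\{r\ge1\}$, we also use the interior estimate and the bound on $q$ in $\Os_1$. Fix $R$ so large that $(w',\lambda')\in\mathcal K$.

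The map $(w,\lambda)\mapsto(w',\lambda')$ is continuous. Indeed, along a convergent sequence in $\mathcal K$, the coefficients of $L_u$ converge locally uniformly and $D\lambda$ converges weakly in $L^4_{\rm loc}$. So the arguments of the operators $G_a$ converge as distributions. Every limit point of the images is then identified by the uniqueness in Lemma \ref{iso}.

The Schauder--Tychonoff theorem provides a fixed point. As $\Delta u_1$ is harmonic, the corresponding pair $(u,\eta)$ solves (\ref{equ}) and (\ref{eqeta}) for $r>3R$. It is smooth by elliptic regularity, so the graph of $u$ is Willmore and $\Pi\bH=\eta$. We have $|\bA|\lesssim r^{-1-3s}$, hence $\int|\bA|^2<\infty$. The bounds defining $\mathcal K$ show that the vectors given by Theorem \ref{thmain} in (i) and (iii) are the prescribed ones. If $a_2=0$, the map preserves the subset $\{\lambda=0\}$, and a fixed point in this subset is minimal. \epf

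\subsection{Examples and the proof of Proposition \ref{sharp}}

In (1)--(3) we define $h$ for large $|p|$ and extend it arbitrarily to $\R^m$. We write $p=(x,y)\in\R^2\times\R^{m-2}$. We let $\nu$ be the first basis vector of $\R^{m-2}$, and we put $\chi_0(p):=1-\chi(|y|/|x|)$.

\medskip\noindent
(1) Let $f:=p_3|p|^{-1-\tau}$ and $h:=e^{2f}dp_1^2+e^{-2f}dp_2^2+|dy|^2$. The plane $\{y=0\}$ has principal curvatures $\pm\partial_3f=\pm r^{-1-\tau}$ in the direction $p_3$, and none in the other normal directions. It is therefore minimal, with $|\bA|=\sqrt2\,r^{-1-\tau}$.

Next let $u(x):=r^{1-\tau}\sin(\log r)\,\nu$ and $F(x,y):=(x,y-\chi_0\,u(x))$. Then $F^*\delta=\delta+\Op_2(|p|^{-\tau})$, and the graph of $u$ is totally geodesic for this metric. No choice of $u_1$ and $\Psi_j$ leaves a remainder $\op(r^{1-\tau})$. In both examples, take the $\theta$-fold cover of the end to obtain multiplicity $\theta$.

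\medskip\noindent
(2) Let $U:=\log^2r$, $W:=(1+|DU|^2)^{1/2}$ and $k:=(2W)^{-1}\mathrm{div}(DU/W)$. Since $\Delta U=2r^{-2}$, we have $k=\Op_2(r^{-2})$. So $f:=\chi_0\,(p_3-U(x))\,k(x)$ is $\Op_2(|p|^{-1})$. On the graph of $u:=U\nu$, the function $f$ vanishes, and its Euclidean gradient is half the Euclidean mean curvature vector. Hence the graph is minimal for $h:=e^{2f}\delta$. By conformal invariance, $|\bA|$ equals the norm of the trace-free part of $\bA^0$. This is comparable to $|U_{rr}-U_r/r|\simeq r^{-2}\log r$.

\medskip\noindent
(3) Let $\phi\ge0$ be a nonzero smooth function supported in $(0,1)$. Define $\psi$, up to a constant, by
\[
\psi'(t)\;:=\;\eps\int\omega(e^{t+\sigma})\,\phi(\sigma)\,d\sigma\:.
\]
Then $|\psi^{(j)}(t)|\le C\eps\,\omega(e^t)$ for $j=1,2,3$, and $\psi\to\infty$ because (\ref{dini}) fails. Let $\Omega$ generate the rotations of the $(p_1,p_3)$-plane, and put $F(p):=e^{\psi(\log|p|)\Omega}p$. We have
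\[
dF\;=\;e^{\psi\Omega}\big(I+\psi'\,|p|^{-2}\,\Omega p\otimes p\big)\:.
\]
The rotation cancels in $h:=F^*\delta$, so $h$ satisfies (\ref{AF}) when $\eps$ is small. The surface $F^{-1}(\{y=0\})$ is totally geodesic, and each plane $e^{t\Omega}\{y=0\}$ is one of its tangent cones at infinity.

For $m\ge4$ the failure can be made independent of the chart. Replace $\psi$ by $\frac1{10}\sin\psi$, and use the metric $\delta+\chi_0(F^*\delta-\delta)$. Then both $F^{-1}(\{y=0\})$ and the $(p_3,p_4)$-plane are totally geodesic near infinity, and the angle between these two ends has no limit.

\medskip\noindent
(4) In the Schwarzschild manifold $\big(\R^m\setminus\{0\},(1+|p|^{2-m})^{4/(m-2)}\delta\big)$, the punctured plane $\{y=0\}$ is complete and totally geodesic. Its universal cover is a complete immersion with $\bA=0$ which is not proper. \epf

\appendix
\section{Appendix}

\subsection{Notational Conventions}

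Functions are defined on the $\theta$-fold cover $z\mapsto x=z^\theta$ of the punctured plane, or on its part $\{r\ge R\}$. A function is single-valued if it depends on $x$ only. For $k\ge0$ and $a\in\R$, put
\[
\|v\|_{k,a}\;:=\;\sup_{S>0}\,S^{-a}\,\|v(S\,\cdot)\|_{W^{k,4}(\{1<r<2\})}\:,
\]
where the dilation acts on $x$. We define $\|f\|_{-1,a}$ as the infimum of $\|F^0\|_{0,a}+\sum_i\|F^i\|_{0,a+1}$ over all representations $f=F^0+\partial_iF^i$. Let $X^k_a$ be the corresponding spaces.

We write $v=\Os_k(r^a)$ when $v$ agrees for large $r$ with an element of $X^k_a$. Logarithmic weights are understood in the same way. By Sobolev's theorem, $\Os_{k+1}(r^a)$ implies $\Op_k(r^a)$ for $k\ge0$. Also $\Os_k(r^a)\,\Os_k(r^b)=\Os_k(r^{a+b})$ for $k\ge1$.

A harmonic function of polynomial growth on $\{r>R\}$ has a convergent expansion
\be\label{harm}
c\log|z|+\sum_{n\le n_0}\Re(c_nz^n)\:.
\ee
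If $f$ is harmonic and $|f|\le1/r$ on $\{r>R\}$, only the powers $n\le-\theta$ occur. Estimating the Fourier coefficients on circles close to $\{r=R\}$ gives
\be\label{fourier}
f\;=\;\Re(\alpha/x)+\Op_1(r^{-1-1/\theta})\qquad\text{on}\:\:\{r\ge2R\}\:,
\ee
with constants depending only on $\theta$ and $R$.

\subsection{Weighted elliptic results}

The following facts are standard. We include proofs because the exact exceptional weights matter.

\begin{Lma}\label{iso}
If $\theta a\notin\Z$ and $k\ge-1$, then $\Delta:X^{k+2}_a\to X^k_{a-2}$ is an isomorphism. Its inverse $G_a$ commutes with averaging over the sheets. Consequently, if $v$ has polynomial growth and $\Delta v=\Os_k(r^{a-2})$, then $v$ is the sum of a function of the form (\ref{harm}) and of a term $\Os_{k+2}(r^a)$.
\end{Lma}
\pf Put $t=\log r$. The equation to be solved is $(\partial_t^2+\partial_\varphi^2)v=f^0+\partial_tf^1+\partial_\varphi f^2$, where the $L^2$ norms of the $f^i$ on $\{T<t<T+1\}$ are $\Op(e^{aT})$. Expand in Fourier series in $\varphi$. For each frequency $\nu\in\theta^{-1}\Z$ with $\nu\ge0$, the operator $\partial_t^2-\nu^2$ has a fundamental solution $K_\nu$ such that
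\[
(1+\nu)|K_\nu(t)|+|K_\nu'(t)|\;\le\;C\,e^{at-\kappa|t|}\:,
\]
where $C$ and $\kappa>0$ are independent of $\nu$. For $\nu>|a|$, take $K_\nu=-e^{-\nu|t|}/(2\nu)$. For the finitely many $\nu<|a|$, take the fundamental solution supported in $\{at\ge0\}$. Convolution, with the identity of Parseval and the inequality of Minkowski, yields a solution with $\|v(t,\cdot)\|_{L^2}\lesssim e^{at}$. Interior estimates give the bound in $X^{k+2}_a$.

No nonzero Fourier mode of a harmonic function is $\Op(r^a)$ both at $0$ and at $\infty$, so $\Delta$ is injective. Uniqueness shows that $G_a$ commutes with the deck transformations. For the last assertion, subtract $G_a(\chi(r/R)\Delta v)$ from $v$. \epf

\begin{Lma}\label{reson}
Let $\theta=1$, let $a\le0$ be an integer, and let $f=\Os_1(r^{a-2})$. For large $r$, the equation $\Delta v=f$ has a solution $v=\Os_3(r^a\log^2r)$. If $a=0$, this solution satisfies $D^2v=\Op(r^{-2}\log r)$.
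\end{Lma}
\pf Cut $f$ off for small $r$. The previous proof applies to all frequencies except $\nu=|a|$, and their total contribution is $\Os_3(r^a)$. The remaining equation is $v_\nu''-a^2v_\nu=\Op_1^{t}(e^{at})$, meaning that the right-hand side and its $t$-derivative are $\Op(e^{at})$ in $L^4$ on unit intervals. If $a<0$, variation of constants gives a solution which is $\Op(te^{at})$, together with its derivatives. If $a=0$, two integrations give a radial solution with $v_0=\Op(t^2)$, $v_0'=\Op(t)$ and $v_0''=\Op(1)$. \epf

\begin{Lma}\label{poly}
Let $a\in\R$, and let $\Psi$ be a polynomial in $t=\log r$ whose coefficients are smooth functions of $\varphi$. There is $\Psi'$ of the same kind with $\Delta(r^a\Psi')=r^{a-2}\Psi$.
\end{Lma}
\pf The equation is $(a^2+\partial_\varphi^2+2a\partial_t+\partial_t^2)\Psi'=\Psi$. On the frequency $|a|$ it reduces to $(2a\partial_t+\partial_t^2)\Psi'=\Psi$, which has a polynomial solution. On the other frequencies $a^2+\partial_\varphi^2$ is invertible, and we solve by descending induction on the degree in $t$. \epf

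\end{document}
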